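# Exact ordering of charmonium(-like) levels within the diabatic approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how open-flavor thresholds split the spin multiplets of charmonium(-like) mesons in the diabatic approach. Earlier results on this question are numerical or perturbative. With the couplings fixed by heavy-quark spin symmetry, we derive inequalities that hold to all orders in the mixing and in the $D^*$–$D$ splitting. For a common $c\bar c$ potential, the $n$-th bound levels obey $M_n(0^{++})\le M_n(1^{++})\le M_n(1^{+-})$, $M_n(1^{--})\le M_n(0^{-+})$, and $M_n({}^3L_L)\le M_n({}^1L_L)$ for every $L\ge1$. We also bound the last splitting from above and constrain the molecular probabilities. The $c\bar c$ and mixing potentials are arbitrary, and the meson-meson potentials need satisfy only two conditions, which free meson pairs and recent Born-Oppenheimer potentials meet. With the spin-dependent $c\bar c$ interaction of Zhang, Li and Liu included, no isoscalar $1^{+-}$ level lies between the $h_c(1P)$ and 3867 MeV. For free meson pairs, the missing $\eta_{c2}(1D)$ lies between 3819 and 3860 MeV.

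## I. INTRODUCTION

The charmonium spectrum is one of the most direct probes of the force between quarks. Potential models describe its low-lying part well [1]. Near the open-charm thresholds, where the $\chi_{c1}(3872)$ and other XYZ states appear [2], the mixing of $c\bar c$ with meson pairs must also be taken into account.

The diabatic approach [3] treats this mixing through coupled Schrödinger equations whose potential matrix is related to lattice studies of string breaking. Zhang, Li and Liu [4] added spin-dependent $c\bar c$ forces and computed masses and component probabilities below 4.1 GeV. Zhang and Liu [5] extended that calculation to resonances. Both works use one coupling for all spin and partial-wave channels.

The relative couplings are in fact fixed by heavy-quark spin symmetry, as shown by Bruschini [6]. Equations with these couplings and with interacting meson pairs have recently been solved by Brambilla *et al.* [7,8] and by Alasiri, Braaten and Bruschini [9]. These solutions are numerical, and they rest on models for potentials that lattice QCD has only partly determined.

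Less is known in general form. Barnes and Swanson [10] showed that loops of degenerate mesons shift all members of a multiplet equally. To first order in the meson splittings, the loops induce a spin-orbit term and no hyperfine term [11,12]. Martin and Richard [13] found in a model calculation that they reduce the $\psi(2S)$–$\eta_c(2S)$ splitting. Exact level-ordering theorems exist for the single-channel equation [14], but we know of none for the spin structure of the coupled equations.

In this work we prove such a theorem. It applies to every bound level, whether mostly $c\bar c$ or mostly molecular. It also shows that the universal coupling of Refs. [4,5] gives the wrong sign for the threshold-induced $1^{+-}$–$1^{++}$ splitting. No equation is solved numerically here, and we obtain no resonance positions or widths.

Section II sets up the formalism and Section III specifies the potential matrix. Section IV contains the inequalities, their proofs and their consequences. Section V is a summary.

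## II. DIABATIC FORMALISM

Let $\mathbf s_1,\mathbf s_2$ be the heavy-quark spins, and let $\mathbf K_1,\mathbf K_2$ be the light spins bound to them in a meson pair. We write $\mathbf S=\mathbf s_1+\mathbf s_2$ and $\mathbf K=\mathbf K_1+\mathbf K_2$. A state has a $c\bar c$ component and a meson-meson component, and the Hamiltonian is [6,7]

$$
H=\begin{pmatrix} \mathbf p^2/m_c+V & g(r)R^\dagger\\ g(r)R & \mathbf p^2/m+\bar T+\delta Y+U\end{pmatrix}. \tag{1}
$$

Here $m$ is twice the meson-pair reduced mass, $\bar T=(m_D+3m_{D^*})/2$ and $\delta=(m_{D^*}-m_D)/2$. The other entries are defined in Section III.

In a sector of given $J^{PC}$, let $N(E)$ be the largest dimension of a subspace on which $H-E$ is negative, and set

$$
M_n=\inf\{E:\ N(E)\ge n\}. \tag{2}
$$

By the min-max principle [15], $M_n$ is the $n$-th bound level if that level exists. Otherwise it equals the lowest threshold of the sector. We write $M_n[V]$ when the $c\bar c$ potential matters. It is nondecreasing in $V$. The probability $\mathcal P$ of a channel is the squared norm of that component of a normalized bound state.

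We display one light flavor. Several flavors enter as a direct sum of meson-meson blocks, each with its own masses and potentials, and the arguments below apply block by block. In that case the lowest threshold and the largest $\delta$ are to be used in the statements.

## III. POTENTIAL MATRIX WITH SPIN-DEPENDENT TERMS

### A. $c\bar c$ potential

In the general results, $V$ is any confining potential that is bounded below apart from a Coulomb term. For the application we use that of Refs. [4,16],

$$
V=2m_c-\frac{4\alpha_s}{3r}+br+\frac{32\alpha_s\sigma^3e^{-\sigma^2r^2}}{9\sqrt\pi\,m_c^2}\,\mathbf s_1\!\cdot\mathbf s_2+\frac1{m_c^2}\Big(\frac{2\alpha_s}{r_>^3}-\frac b{2r}\Big)\mathbf L\cdot\mathbf S+\frac{4\alpha_s}{m_c^2r_>^3}\,\mathcal T. \tag{3}
$$

Here $r_>=\max(r,r_{cut})$, and the tensor operator $\mathcal T$ equals $1/6$ in a ${}^3L_L$ wave. The parameters are $m_c=1.4830$ GeV, $\alpha_s=0.5461$, $b=0.1425$ GeV$^2$, $\sigma=1.1384$ GeV and $r_{cut}=0.202$ fm.

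### B. Meson-meson potential

The thresholds are split by

$$
Y=2(\mathbf s_1\!\cdot\mathbf K_1+\mathbf s_2\!\cdot\mathbf K_2)=\mathbf S\cdot\mathbf K+(\mathbf s_1-\mathbf s_2)\cdot(\mathbf K_1-\mathbf K_2), \tag{4}
$$

which equals $-3$, $-1$ and $+1$ for $D\bar D$, $D\bar D^*$ and $D^*\bar D^*$. The last term in Eq. (4) only connects states that differ in both $S$ and $K$. We denote the $D\bar D^*$ threshold by $T=\bar T-\delta$. A meson pair with orbital momentum $l$ has $P=(-1)^l$ and $CP=(-1)^{S+K}$.

The interaction is

$$
U=V_\Sigma P_\Sigma+V_\Pi P_\Pi+V_uP_u. \tag{5}
$$

The projectors select $K=1$ with $\mathbf K\cdot\hat{\mathbf r}=0$ ($\Sigma_g^+$), $K=1$ with $\mathbf K\cdot\hat{\mathbf r}=\pm1$ ($\Pi_g$), and $K=0$ ($\Sigma_u^-$). Each potential is bounded apart from a Coulomb term and vanishes at infinity.

With $t_l=[-d^2/dr^2+l(l+1)/r^2]/m$, we assume

$$
\text{(i)}\quad V_u(r)\ge V_\Pi(r),\qquad\qquad \text{(ii)}\quad t_0+V_\Pi\ge0. \tag{6}
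$$

Condition (ii) says that the $\Pi_g$ potential does not bind by itself. Nothing is assumed about $V_\Sigma$, which may bind.

Free meson pairs, as used in Refs. [3–6], satisfy Eq. (6) trivially. The static potentials of Ref. [7] satisfy it too:

- They have tails $Fe^{-r/d}/r$ with $1/d=0.15$ GeV. The matching prescribed there makes $F$ the minimum of $re^{r/d}$ times the inner potential, measured from threshold. This gives $F_\Pi=-0.044$ and $F_u=-0.020$, and each potential lies above its continued tail.
- Inside the $\Pi_g$ matching radius, $0.85$ GeV$^{-1}$, one has $V_u-V_\Pi=0.044-0.0306r^2+0.0052r^4>0$ in GeV units. Outside it, (i) follows from $F_u>F_\Pi$.
- The strength $m|F_\Pi|d$ is $0.58$ for charm and $1.56$ for bottom. Both are below the value $1.68$ at which a Yukawa potential first binds, so (ii) holds.

### C. Mixing potential

The function $g(r)$ is real and bounded, and otherwise arbitrary. The isometry $R$ multiplies a $c\bar c$ wave function by the light state $|\hat{\mathbf r}\rangle$ with $K=1$ and $\mathbf K\cdot\hat{\mathbf r}=0$. Thus $RR^\dagger=P_\Sigma$.

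The expansion of $\hat{\mathbf r}Y_{LM}$ in vector harmonics gives

$$
R\,|{}^{2S+1}L_J\rangle=\sqrt{w_-}\,e_--\sqrt{w_+}\,e_+,\qquad w_-=\frac L{2L+1},\quad w_+=\frac{L+1}{2L+1}. \tag{7}
$$

In $e_\pm$, the orbital momentum $l=L\pm1$ and $K=1$ are coupled to $L$, which is then coupled with $S$ to $J$. Since $\langle\mathbf K\cdot\mathbf L\rangle$ is $L+1$ in $e_-$ and $-L$ in $e_+$, the projection theorem gives

$$
y_-\equiv\langle e_-|Y|e_-\rangle=\frac{\langle\mathbf L\cdot\mathbf S\rangle}{L},\qquad y_+\equiv\langle e_+|Y|e_+\rangle=-\frac{\langle\mathbf L\cdot\mathbf S\rangle}{L+1}. \tag{8}
$$

For $J=L$ there is no $D\bar D$ channel, because it would require $l=J$. Then $Y^2=1$, and the squared couplings to $D\bar D^*$ and $D^*\bar D^*$ are $w_\pm(1-y_\pm)/2$ and $w_\pm(1+y_\pm)/2$. Table I lists them for $L=1$.

**Table I.** Squared couplings in units of $g^2$.

| $J^{PC}$ | $D\bar D^*$, $l=0$ | $D\bar D^*$, $l=2$ | $D^*\bar D^*$, $l=0$ | $D^*\bar D^*$, $l=2$ |
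|---|---|---|---|---|
| $1^{++}$ | 1/3 | 1/6 | 0 | 1/2 |
| $1^{+-}$ | 1/6 | 1/3 | 1/6 | 1/3 |

## IV. RESULTS AND DISCUSSIONS

### A. Description of charmonium(-like) states

We use ${}^3L_L$ and ${}^1L_L$ to label the whole $J^{PC}$ sector containing that $c\bar c$ wave, molecular states included. These sectors and the sectors $0^{++}$ and $0^{-+}$ each contain a single $c\bar c$ wave. The ${}^3L_L$ sector contains no $K=0$ states: those with $S=1$ have the wrong $CP$, and those with $S=0$ have $l=L$ and hence the wrong parity.

Let $u$ be the radial $c\bar c$ function, $\psi$ the meson-meson component, and $x=R^\dagger\psi$. The quadratic form of $H-E$ is

$$
q=W(u,x)+\langle\psi,B\psi\rangle, \tag{9}
$$

where

$$
W=\Big\langle u,\Big(\frac m{m_c}t_L+V-E\Big)u\Big\rangle+2\,\mathrm{Re}\langle u,gx\rangle+\langle x,(V_\Sigma-V_\Pi)x\rangle,
$$

$$
B=h_l+\delta Y+(V_u-V_\Pi)P_u,\qquad h_l=t_l+V_\Pi+\bar T-E.
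$$

For given $L$, the form $W$ depends on the spins only through $V$. Condition (ii) gives $h_l\ge\delta+T-E$. The spin dependence due to the thresholds is contained in the radial operator

$$
G=R^\dagger B^{-1}R. \tag{10}
$$

**Lemma 1.** *Consider two forms of type (9) with the same $W$, and with $B$ and $B'$ bounded below by a positive constant. If $G'\ge G$, then $N'\ge N$.*

*Proof.* Put $C=R^\dagger B^{-1/2}$ and define $C'$ likewise, so that $CC^\dagger\le C'C'^\dagger$. By Douglas's lemma [17], this implies $C=C'Z$ for some operator $Z$ with $\|Z\|\le1$. Define $\psi'=B'^{-1/2}ZB^{1/2}\psi$. Then $R'^\dagger\psi'=R^\dagger\psi$ and $\langle\psi',B'\psi'\rangle\le\langle\psi,B\psi\rangle$, so $q'(u,\psi')\le q(u,\psi)$.

On a subspace where $q$ is negative, the linear map $(u,\psi)\mapsto(u,\psi')$ is therefore injective, and $q'$ is negative on its image. ∎

Table I shows why the comparison of two sectors is not immediate. The $1^{++}$ sector couples more strongly to the lower threshold in the $S$ wave, but less strongly in the $D$ wave. Moreover, $h_0\le h_2$ does not by itself imply $h_0^2\le h_2^2$. The next lemma supplies the missing step.

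**Lemma 2.** *Let $L\ge1$ and $c\ge0$, and suppose that the spectrum of $h_{L-1}$ lies strictly above $c$. Then*

$$
(h_{L-1}^2-c^2)^{-1}\ge(h_{L+1}^2-c^2)^{-1}. \tag{11}
$$

*Proof.* We have $h_{L\pm1}=h_L+[1\pm(2L+1)]/(mr^2)$. For $f\in C_c^\infty(0,\infty)$ it follows that

$$
\|h_{L+1}f\|^2-\|h_{L-1}f\|^2=\frac{4(2L+1)}m\,\mathrm{Re}\Big\langle\frac f{r^2},\Big(h_L+\frac1{mr^2}\Big)f\Big\rangle .
$$

With $v=f/r$, direct differentiation gives

$$
\mathrm{Re}\int (\bar f/r^2)'f'\,dr=\int\big(|v'|^2-|v|^2/r^2\big)\,dr.
$$

The last term cancels the extra $1/(mr^2)$. Hence, for any central potential,

$$
\|h_{L+1}f\|^2-\|h_{L-1}f\|^2=\frac{4(2L+1)}{m}\Big\langle\frac fr,\,h_L\,\frac fr\Big\rangle. \tag{12}
$$

The right side is nonnegative because $h_L\ge h_{L-1}>0$.

Since $L+1\ge2$, the set $C_c^\infty(0,\infty)$ is a core for $t_{L+1}$ [15]. By Hardy's inequality and the Kato-Rellich theorem, it is also a core for $h_{L+1}$. Therefore $\|h_{L-1}f\|\le\|h_{L+1}f\|$ on the whole domain of $h_{L+1}$. This means $0<h_{L-1}^2-c^2\le h_{L+1}^2-c^2$ as closed forms, and inversion reverses the order. ∎

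### B. Spectrum and probabilities

**Theorem.** *Assume Eq. (6), and use the same $c\bar c$ potential $V$ in the sectors being compared. For all $g$, $V_\Sigma$, $n\ge1$ and $L\ge1$,*

$$
M_n({}^3L_L)\le M_n({}^1L_L)\le M_n({}^3L_L)+\eta, \tag{13}
$$

$$
M_n(0^{++})\le M_n(1^{++}), \tag{14}
$$

$$
M_n(1^{--})\le M_n(0^{-+}). \tag{15}
$$

*Here $\eta=\delta$ in general, and $\eta=\delta/L$ if $V_u=V_\Pi$. The upper bound holds in the stronger form*

$$
M_n({}^1L_L)[V+\eta]\le M_n({}^3L_L)[V]+\eta. \tag{16}
$$

*Proof of the lower bound in Eq. (13).* Take $E<T$. Write $h_\pm=h_{L\pm1}$ and $Q_\pm=h_\pm^2-\delta^2$, and use subscripts $t$ and $s$ for the triplet and singlet sectors.

First let $V_u=V_\Pi$. Since $Y^2=1$, and $Y$ conserves $l$,

$$
G=\sum_\pm w_\pm\,(h_\pm-\delta y_\pm)\,Q_\pm^{-1}. \tag{17}
$$

By Eq. (8), $y_\pm=0$ in the singlet sector, while $y_-=-1/L$ and $y_+=1/(L+1)$ in the triplet sector. Thus

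$$
G_t-G_s=\frac{\delta}{2L+1}\big(Q_-^{-1}-Q_+^{-1}\big)\ge0 \tag{18}
$$

by Lemma 2. Raising $V_u$ increases $B_s$, which decreases $G_s$, and it leaves $G_t$ unchanged. Lemma 1 now gives $N_t(E)\ge N_s(E)$ for all $E<T$, which is the claim.

*Proof of Eq. (16).* The bound is trivial if its right side is at least $T$. So take $E+\eta<T$. We compare the triplet form for $(V,E)$ with the singlet form for $(V+\eta,E+\eta)$. They have the same $W$.

For general $V_u$, restrict the singlet trial states to $K=1$, which can only lower $N_s$. The operator $Y$ has no matrix elements within this subspace. For $\eta=\delta$ the restricted $G_s$ is therefore $\sum_\pm w_\pm(h_\pm-\delta)^{-1}$. This is at least $G_t$, because $y_\pm\ge-1$.

For $V_u=V_\Pi$ and $\eta=\delta/L$, we use $-\delta y_\pm\le\eta$ together with

$$
\frac{h-\eta}{(h-\eta)^2-\delta^2}-\frac{h+\eta}{h^2-\delta^2}=\frac{\eta^2(h-\eta)+2\eta\delta^2}{[(h-\eta)^2-\delta^2](h^2-\delta^2)}\ge0,
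$$

valid for $h>\eta+\delta$. Again $G_s(E+\eta)\ge G_t(E)$. In both cases Lemma 1 gives Eq. (16). Monotonicity in $V$ then gives the upper bound in Eq. (13).

*Proof of Eq. (14).* It suffices to take $E$ below the $D\bar D$ threshold. Restrict the $0^{++}$ trial states to $K=1$. The only remaining meson channels are $e_\pm$, with $y_-=-2$ and $y_+=1$, so

$$
G'=\tfrac13(h_0-2\delta)^{-1}+\tfrac23(h_2+\delta)^{-1}.
$$

Subtracting Eq. (17) for $1^{++}$ gives

$$
G'-G_t=\frac\delta3\Big\{\big[(h_0-2\delta)(h_0-\delta)\big]^{-1}-\big(h_2^2-\delta^2\big)^{-1}\Big\}. \tag{19}
$$

The first term in braces is at least $(h_0^2-\delta^2)^{-1}$. Hence Eq. (19) is nonnegative by Lemma 2, and Lemma 1 applies.

*Proof of Eq. (15).* Take $E<T$. The $0^{-+}$ sector has two meson channels, both with $l=1$. They have $(S,K)=(0,1)$ and $(1,0)$, and we call their radial functions $x$ and $z$. In this basis $Y$ has zero diagonal and eigenvalues $\pm1$. With a suitable phase choice,

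$$
q=W(u,x)+\langle x,h_1x\rangle+2\delta\,\mathrm{Re}\langle x,z\rangle+\langle z,(h_1+V_u-V_\Pi)z\rangle.
$$

In the $1^{--}$ sector let $e=R|{}^3S_1\rangle$. In this state $\mathbf S\cdot\mathbf K$ takes the values $-2,-1,1$ with probabilities $1/9,3/9,5/9$. Its first three moments are $0$, $4/3$ and $-2/3$.

Hence $e'=\frac{\sqrt3}2\,\mathbf S\cdot\mathbf K\,e$ is a unit vector with $l=1$, and

$$
\langle e|Y|e'\rangle=\frac2{\sqrt3},\qquad\langle e'|Y|e'\rangle=-\frac12.
$$

It is purely $\Pi_g$, because $\langle\hat{\mathbf r}|\mathbf K|\hat{\mathbf r}\rangle=0$. The trial state with ${}^3S_1$ component $u$ and meson component $xe+\frac{\sqrt3}2ze'$ has

$$
q'=W(u,x)+\langle x,h_1x\rangle+2\delta\,\mathrm{Re}\langle x,z\rangle+\tfrac34\langle z,(h_1-\tfrac12\delta)z\rangle\le q .
$$

Thus $N_{1^{--}}(E)\ge N_{0^{-+}}(E)$. ∎

Lemma 2 also constrains the probabilities. In a $1^{++}$ bound state the meson equation gives $\psi=-B^{-1}Rf$, with $f=gu+(V_\Sigma-V_\Pi)x$. By Table I, the three meson probabilities are

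$$
\tfrac13\|(h_0-\delta)^{-1}f\|^2,\qquad \tfrac16\|(h_2-\delta)^{-1}f\|^2,\qquad \tfrac12\|(h_2+\delta)^{-1}f\|^2 .
$$

Apply Lemma 2 to $h_l-\delta$ with $c=0$, and use $h_2+\delta\ge h_2-\delta>0$. This gives

$$
3\,\mathcal P(D\bar D^*,l{=}0)\ \ge\ 6\,\mathcal P(D\bar D^*,l{=}2)\ \ge\ 2\,\mathcal P(D^*\bar D^*). \tag{20}
$$

This holds for every $1^{++}$ bound state, from the $\chi_{c1}(1P)$ to the $\chi_{c1}(3872)$.

We now compare with earlier work. If all entries of Table I that are not zero are replaced by one universal coupling, as in Refs. [4,5], the $1^{++}$ Hamiltonian becomes a principal submatrix of the $1^{+-}$ one. The min-max principle then gives $M_n(1^{+-})\le M_n(1^{++})$ for a common $V$. This is the reverse of Eq. (13), so no refit of the universal coupling can correct the sign.

For $V_u=V_\Pi$, the term of first order in $\delta$ in Eq. (10) is

$$
-\frac{\delta\,\langle\mathbf L\cdot\mathbf S\rangle}{2L+1}\,\big(h_-^{-2}-h_+^{-2}\big).
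$$

Lemma 2 thus shows that the induced spin-orbit term of Refs. [11,12] has the normal sign for any local mixing potential. Equation (15) extends the effect found in Ref. [13] to all orders and all profiles.

Equation (13) also has a consequence for molecular states. With a common $V$, the $1^{+-}$ sector never has more bound states than the $1^{++}$ sector. This holds for hidden bottom as well as for hidden charm.

### C. Effect of the spin-dependent $c\bar c$ interaction

With Eq. (3), the triplet and singlet potentials differ. In GeV units, and for every $L\ge1$, the difference is

$$
D(r)\equiv V_t-V_s=0.735\,e^{-1.296r^2}+\frac{0.0324}r-\frac{0.331}{r_>^3},\qquad r_{cut}=1.024. \tag{21}
$$

This function is positive for $r<r_0=0.876$ and negative for $r_0<r\le1.5$. It is below $0.004$ for all $r>r_0$, and it satisfies $-D\le0.1/r^2$ everywhere.

We take $g=0$ for $r<2.4$ GeV$^{-1}\simeq0.47$ fm and leave it arbitrary elsewhere. A mixing of size at most $g_0$ in that inner region would move each level by at most $g_0$. For the Gaussian of Ref. [4] centered at the $D\bar D^*$ crossing, $g_0\simeq0.02$ MeV.

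We shall show that, with each sector given its own potential,

$$
M_n({}^1L_L)\ge M_n({}^3L_L)-4\ \text{MeV}\qquad(L\ge1), \tag{22}
$$

$$
M_n({}^1D_2)\le M_n({}^3D_2)+36\ \text{MeV}\qquad(V_u=V_\Pi). \tag{23}
$$

The method is to vary the potential linearly within the singlet sector. Along such a path $M_n$ is Lipschitz. By the Hellmann-Feynman theorem, its derivative is almost everywhere either zero (at threshold) or the expectation value of the perturbation in the $c\bar c$ component $u$, where $\|u\|\le1$.

For $r<2.4$ this component obeys $u''=[L(L+1)/r^2-k(r)]u$, with $k=m_c(E-V)$. We have $E<T\le3.876$. The spin terms of Eq. (3) are at least $-0.284/r$ in both sectors. Hence, for any $V\ge\min(V_s,V_t)$,

$$
rk(r)\le\Phi(r)\equiv1.51+1.35r-0.21r^2. \tag{24}
$$

Suppose a positive function $u_0$ obeys the same type of equation, with no larger centrifugal term and with $rk_0\ge\Phi$. Choose the sign of $u$ to be positive near the origin. The Wronskian $u'u_0-uu_0'$ starts at zero and is nondecreasing, so $u/u_0$ is nondecreasing. If a function $\varphi$ changes sign once, from positive to negative, at a point $r_*$, it follows that

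$$
\int\varphi u^2\le\frac{u(r_*)^2}{u_0(r_*)^2}\int\varphi u_0^2. \tag{25}
$$

*Derivation of Eq. (22).* Take $u_0=r^2e^{-0.4r-0.2r^2}$. Then $rk_0=1.6+2r-0.16r(1+r)^2$, which exceeds $\Phi$ on $(0,1.5)$.

The ratio $u_0^2/r^3$ is below $0.33$ everywhere and above $0.18$ on $(r_{cut},1.5)$. Elementary integration gives

$$
\int_0^{r_0}r^3D\,dr<0.020,\qquad\int_{r_{cut}}^{1.5}r^3D\,dr<-0.046.
$$

Since $0.33\times0.020<0.18\times0.046$, Eq. (25) gives $\int_0^{1.5}Du^2\le0$. Therefore $\langle u,Du\rangle\le0.004$.

Integrating from $V_s$ to $V_t$ yields $M_n({}^1L_L)[V_t]\le M_n({}^1L_L)[V_s]+4$ MeV. Combining this with Eq. (13) for $V=V_t$ gives Eq. (22).

*Derivation of Eq. (23).* Here $\eta=\delta/2=0.036$, using the slightly larger $D_s^*$–$D_s$ splitting. Take $u_0=r^3e^{-r}$, for which $rk_0=6-r>\Phi$ on $(0,2.4)$.

The function $\varphi=0.1/r^2-0.035$ bounds $-D-\eta$ from above and is negative for $r>1.7$. Moreover,

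$$
\int_0^{2.4}\varphi u_0^2\,dr=0.0393-0.0412<0.
$$

By Eq. (25), $\langle u,(-D-\eta)u\rangle\le0$. The singlet level therefore does not rise as the potential goes from $V_t+\eta$ to $V_s$. Equation (16) then gives Eq. (23).

Both derivations remain valid if any nonnegative spin-independent term is added to $V$, such as a constant that compensates the overall threshold shift.

We can now insert measured masses [18]. Identifying the $\chi_{c1}(3872)$ with the second $1^{++}$ level, as in Refs. [4,5], Eq. (22) gives

$$
M_2(1^{+-})>3867\ \text{MeV}. \tag{26}
$$

Thus neither the $h_c(2P)$ nor a $C$-odd molecule can be bound by more than about 4 MeV relative to the $\chi_{c1}(3872)$.

Identifying the $\psi_2(3823)$, at 3823.5 MeV, with the lowest $2^{--}$ level, we obtain

$$
3819\ \text{MeV}<M(\eta_{c2})<3860\ \text{MeV}. \tag{27}
$$

The upper limit assumes $V_u=V_\Pi$, as holds for free meson pairs. The $\eta_{c2}$ then lies below the $D\bar D^*$ threshold and has no open-charm two-body decay, however strong the mixing. An $\eta_{c2}$ in the $X(3872)$ region, as proposed in Ref. [19], would require dynamics outside this class of models.

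### D. Approximations and limits of validity

**Kinematics.** Equation (1) uses one reduced mass for $D\bar D^*$ and $D^*\bar D^*$. For free meson pairs, the lower bound in Eq. (13) does not depend on this simplification.

Define

$$
\omega(p)=\frac1{E_{D\bar D^*}(p)-E}-\frac1{E_{D^*\bar D^*}(p)-E}.
$$

Let $\hat f_l(p)=\sqrt{2/\pi}\int pr\,j_l(pr)f\,dr$ and $\mathcal F(p)=\sqrt{2/\pi}\int j_L(pr)f\,dr$. The Bessel recurrences give $\hat f_{L-1}=p\mathcal F'+(L+1)\mathcal F$ and $\hat f_{L+1}=-p\mathcal F'+L\mathcal F$, so that

$$
|\hat f_{L-1}|^2-|\hat f_{L+1}|^2=(2L+1)\,\big(p|\mathcal F|^2\big)'.
$$

This is a form of the known fact that Bessel kernels of orders $\nu$ and $\nu+2$ differ by a rank-one operator. For $f\in C_c^\infty(0,\infty)$, Eq. (18) becomes

$$
\langle f,(G_t-G_s)f\rangle=\frac1{2(2L+1)}\int\omega\,\big(|\hat f_{L-1}|^2-|\hat f_{L+1}|^2\big)dp=-\frac12\int\omega'(p)\,p|\mathcal F|^2dp. \tag{28}
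$$

With relativistic meson energies $\epsilon(p)$,

$$
\omega=\frac{\epsilon_{D^*}-\epsilon_D}{(\epsilon_D+\epsilon_{D^*}-E)(2\epsilon_{D^*}-E)}
$$

is decreasing. The ordering is then exact with the physical masses.

With nonrelativistic energies and reduced masses $\mu_1<\mu_2$, the function $\omega$ decreases to a minimum $-\omega_0$ and then rises to zero. Minimizing gives $\omega_0\le(1-\sqrt{\mu_1/\mu_2})^2/(2\delta)$. Hence $G_t-G_s\ge-\omega_0/[2(2L+1)]$.

After the meson channels are eliminated, $G$ enters the $c\bar c$ equation as $-gGg$. The ordering can therefore fail by at most $\omega_0\sup g^2/[2(2L+1)]$. For charm this is below 10 keV whenever $|g|\le150$ MeV.

**The two conditions.** Neither condition in Eq. (6) can simply be dropped. Both counterexamples have $g=0$ and $c\bar c$ levels placed far above threshold.

- If $V_\Sigma=V_\Pi=0$ and $V_u$ is a deep well, the singlet sector has a bound state and the triplet sector has none.
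- If $V_u=V_\Pi=V_\Sigma$ binds in the $S$ wave, the lowest $1^{++}$ and $1^{+-}$ levels are degenerate. By Table I, a small repulsion added to $V_\Sigma$ raises the $1^{++}$ level twice as much as the $1^{+-}$ level.

**What is not covered.** The results concern bound states of Eq. (1). In charmonium, Eq. (14) has content only below the $D\bar D$ threshold, so it does not decide between the $\chi_{c0}(3860)$ and the $\chi_{c0}(3915)$. We make no claim about the $2^{++}$ sector. The additional short-distance spin splitting of Ref. [9] and the coupling to hidden-charm decay channels are also outside Eq. (1).

## V. SUMMARY

We have shown that the diabatic equations with spin-symmetric couplings impose a definite order on the bound levels of several spin partners. The proof rests on the identity (12), which compares the squares of radial Hamiltonians with angular momenta $L-1$ and $L+1$ for any central potential. It requires no expansion in the mixing or in the threshold splitting.

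Under the conditions (6), the thresholds give $M_n(0^{++})\le M_n(1^{++})\le M_n(1^{+-})$ and $M_n(1^{--})\le M_n(0^{-+})$. They confine the ${}^1L_L$–${}^3L_L$ splitting to the interval (13), and they order the $1^{++}$ probabilities as in Eq. (20). With the spin-dependent $c\bar c$ potential of Ref. [4], they give the limits (26) and (27) on two unobserved spin-singlet levels without any fit of the mixing potential. Whether similar relations hold for resonance poles remains open.
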